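# Lagrangian immersions without markings

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

This paper shows that, in a Liouville domain of dimension at least four, every object of the derived Fukaya category is a single connected immersed Lagrangian with no additional structure. In dimension two the statement is false. This settles, for objects, the non-tautological form of a conjecture attributed to Kontsevich, which Biran and Cornea left open in [BC2, §5.2.1].

Throughout, $(M^{2n},\omega=d\lambda)$ is a connected Liouville domain. As in [BC2], Lagrangians are closed and exact, coefficients are in $\mathbb Z/2$, and there are no gradings.

### 1.1. Outline of the problem

**Geometry.** An exact Lagrangian immersion may bound *tear-drops*, that is, holomorphic disks with a single corner. They obstruct its Floer theory. A *marking* is a set of double points at which boundaries of curves may change sheets; it is a special kind of bounding cochain. A marked immersion is *unobstructed* if, at each double point, the number of rigid marked tear-drops is even. For the empty marking this is a condition on the immersion and the almost complex structure alone.

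**Algebra.** The main theorem of [BC2] builds a triangulated cobordism category out of marked immersions. This category is identified with their Donaldson category, and the subcategory generated by embedded Lagrangians is identified with $D\mathcal Fuk(M)$. The marking is essential to that proof: a twisted complex is represented by the union of its terms, marked by its differential. For this reason Biran and Cornea call their solution tautological.

### 1.2. Main result

**Theorem 1.** *Let $\dim M\ge4$, and let $J$ be any compatible almost complex structure of contact type near $\partial M$.*

1. *Every unobstructed marked immersion is isomorphic, in the Fukaya category, to a connected unmarked immersion that is unobstructed for $J$.*
2. *The Donaldson category of connected, unmarked, $J$-unobstructed immersions is triangulated and is equivalent to that of all marked immersions. Its triangulated subcategory generated by the embedded Lagrangians is equivalent to $D\mathcal Fuk(M)$.*

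One $J$ serves for all objects, and it need not be generic. The Floer operations of these objects count only polygons that never change sheets. The dimension bound is optimal.

**Theorem 2.** *If $M$ is the annulus $D^*S^1$, some object of $D\mathcal Fuk(M)$ is not isomorphic to any unmarked unobstructed immersion, connected or not.*

Two things are not claimed. First, tear-drops cancel in pairs, as in [BC2, §5.2.1], but they need not be absent, as unmarked tear-drops are in [BC2, §3]. Second, markings are removed from the objects only. We do not construct a class of unmarked cobordisms satisfying the surgery axioms of [BC2, §2.2].

### 1.3. Some details

The approach discussed in [BC2] is to perform surgery at the marked points. This destroys exactness when those points have different actions, and it requires a delicate comparison of moduli spaces. We keep the marked points and change the value of the marking instead.

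In a one-parameter family, a tear-drop of virtual dimension $-1$ with corner $a$ changes the marking at $a$. Such tear-drops can be created at will. After attaching handles, we move the immersion so that *every* double point is the corner of one. With $m$ double points, the immersion then lies on $m$ transverse walls. We show that the marking is empty in one of the $2^m$ adjacent chambers.

### 1.4. Structure of the paper.

The second section sets up the category and proves a transversality lemma. The third transports markings along cobordisms and represents cones. The fourth proves both theorems, and the last discusses related work.

## 2. Unobstructed immersions.

### 2.1. Disks with one positive corner.

By an *immersion* we mean a Lagrangian immersion $\iota:L\to\operatorname{int}M$ of a closed manifold, with a primitive $f$ of $\iota^*\lambda$. Its self-intersections must be transverse double points at which $f$ takes two distinct values. Thus $(\iota,f)$ is a Legendrian embedding in $(M\times\mathbb R,dz-\lambda)$. A double point $a$ has an upper preimage $p_a$, a lower preimage $q_a$, and action $\ell(a)=f(p_a)-f(q_a)>0$. All almost complex structures on $M$ are compatible and agree near $\partial M$ with a fixed one of contact type.

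A *disk* on $(L,J)$ is a non-constant $J$-holomorphic map $u$ from a disk with boundary punctures, together with a lift of its boundary to $L$. At each puncture $u$ converges to a double point and the lift changes sheets. The corner is *positive* if the lift, followed counterclockwise, jumps down, and *negative* otherwise. We require exactly one positive corner $a$. If the negative corners are $c_1,\dots,c_r$, then
$$0<\operatorname{area}(u)=\ell(a)-\textstyle\sum_j\ell(c_j).\tag{1}$$
A tear-drop is a disk with $r=0$.

Let $D_u$ be the linearized operator and put $I(u)=\operatorname{ind}D_u+r-1$. The moduli space of $u$ has virtual dimension $I(u)-1$, and $u$ is *rigid* if $I(u)=1$. The pair $(L,J)$ is *regular* if all these moduli spaces are transversely cut out. In that case every disk has $I\ge1$.

We use the following standard compactness and gluing results [EES2]. The analyticity assumed there near double points is not needed for them, since a corner is an end of a Floer strip between transverse Lagrangians [RS].

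- For smoothly converging data, a sequence of disks subconverges to a tree of disks joined at corners, and $I$ is additive.
- If $(L,J)$ is regular, the count of rigid disks
$$\partial a=\textstyle\sum\#\mathcal M(a;c_1,\dots,c_r)\,c_1\cdots c_r$$
defines a differential on the free unital algebra generated by the double points.
- In a one-parameter family, consider a regular rigid disk and a disk with $I=0$ that is regular in the parametrized sense. Joined at one corner, they form exactly one end of the parametrized moduli space.

**Definition 2.1.1.** A *marking* is a function $b$ from the double points to $\mathbb Z/2$, extended to a unital algebra map. The triple $(L,J,b)$ is *unobstructed* if $(L,J)$ is regular and $b\circ\partial=0$. It is *unmarked* if $b$ vanishes on all double points.

We also need the scalar Riemann–Hilbert problem with boundary condition $e^{i\vartheta}\mathbb R$. Its index is
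$$1+\big(\Delta-\textstyle\sum_j\theta_j\big)/\pi.\tag{2}$$
Here $\Delta$ is the total rotation along the boundary arcs, and $\theta_j\in(0,\pi)$ is the angle from the outgoing to the incoming line at the $j$-th puncture. The operator is injective if the index is $\le0$ and onto if it is $\ge0$. In particular, it is bijective if $\vartheta$ takes values in $(-\frac\pi2,\frac\pi2]$ and jumps up at exactly one puncture.

### 2.2. Regularity.

At a double point the tangent planes are $\mathbb R^n$ and $\operatorname{diag}(e^{i\theta_1},\dots,e^{i\theta_n})\mathbb R^n$ in suitable unitary coordinates. Call the double point *non-resonant* if $\pi,\theta_1,\dots,\theta_n$ are linearly independent over $\mathbb Q$. This can be arranged by a small perturbation.

A *test function* is a smooth function $H$ on $L$ that is locally constant near the preimages of the double points. Write $L_H$ for the graph of $dH$ in a Weinstein neighbourhood. Fix a separable Banach space $\mathcal P$ of smooth functions, obtained by completing the span of a countable $C^1$-dense set of test functions. For small $H\in\mathcal P$, the immersions $L$ and $L_H$ have the same double points and the same tangent planes there.

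An element $\eta$ of the cokernel of $D_u$ solves the adjoint equation and restricts on the boundary to a $TL$-valued one-form. By Green's formula, its pairing with the deformation $H$ is
$$F_\eta(H)=\int_{\partial u}dH(\eta).$$

**Lemma 2.2.1.** *Let $u$ have a non-resonant positive corner $a$, and let $\eta\neq0$. Then $F_\eta(H)\ne0$ for some test function $H$ supported arbitrarily near $p_a$.*

*Proof.* Use a chart of $L$ centred at $p_a$, and let $\gamma$ be the lifted boundary of $u$. One boundary arc tends to $p_a$ at the positive corner. By the asymptotic formula for strips [RS], applied to $u$ and to the adjoint equation, we have along this arc
$$\gamma(s)=e^{-\alpha s}(c+o(1)),\qquad \eta=e^{-\beta s}(d+o(1))\,ds,$$
with $c,d\neq0$ and $\alpha,\beta>0$. Modulo $\pi$, we have $\alpha\equiv\pm\theta_j$ and $\beta\equiv\mp\theta_k$ for some $j,k$. Non-resonance therefore makes $\beta/\alpha$ irrational.

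Choose $H$ with compact support, constant near $0$, such that
$$C=\int_{\mathbb R}dH_{e^{-\alpha\sigma}c}(d)\,e^{-\beta\sigma}\,d\sigma\neq0 .$$
If $d$ is parallel to $c$, a radially monotone $H$ works. Otherwise, multiply a bump function at $c$ by a linear function that vanishes on $c$ but not on $d$. Put $H_\rho(x)=\rho H(x/\rho)$. The arc above contributes $\rho^{\beta/\alpha}(C+o(1))$ to $F_\eta(H_\rho)$ as $\rho\to0$.

By (1), no negative corner is at $a$. So the remaining contributions come from finitely many smooth boundary points at which $\gamma$ passes through $p_a$. At such a point $t=0$, the map $\gamma$ vanishes to some finite order $l$. With $\rho=\epsilon^l$, its contribution is
$$\epsilon\int dH_{\epsilon^{-l}\gamma(\epsilon\tau)}\big(\eta(\epsilon\tau)\big)\,d\tau ,$$
which is a smooth function of $\epsilon$ at $0$. The sum of these contributions has an asymptotic expansion in rational powers of $\rho$. It cannot cancel $C\rho^{\beta/\alpha}$. ∎

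By the Sard–Smale theorem, all disks with positive corner $a$ become regular after a generic small perturbation supported near $p_a$. The same holds for generic paths of such perturbations. The argument also applies to a tame almost complex structure that is compatible at $a$.

### 2.3. Objects and morphisms.

The objects of the $A_\infty$-category $\mathcal Fuk_i(M)$ are the unobstructed triples $(L,J,b)$. Perturbation data are chosen as in [Se], with one extra condition. Near a boundary component labelled $(L,J,b)$, the Hamiltonian term vanishes and the almost complex structure is $J$.

The operations count rigid polygons with any number of extra negative corners $c_j$, weighted by $\prod b(c_j)$. The data do not depend on the positions of these corners. Each extra corner lowers the energy by its action, so the sums are finite. The only new degeneration in codimension one is a rigid disk splitting off at an extra corner, and these terms cancel because $b\circ\partial=0$.

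This is the construction of [BC2, §3.3.1], with tear-drops regular rather than absent; see also [CDGG] and [JKL1]. As in the embedded case, the category is homologically unital and its homology does not depend on the perturbation data. A Hamiltonian diffeomorphism $\varphi$ sends $(L,J,b)$ to an isomorphic object $(\varphi L,\varphi_*J,b)$. The embedded objects span $\mathcal Fuk(M)$.

## 3. Transport of markings along cobordisms.

### 3.1. Cobordisms with bottlenecks.

Write $L\prec L'$ if there is an embedded exact Lagrangian $\Sigma$ in $(\mathbb R_{>0}\times\operatorname{int}M\times\mathbb R,\ s(\lambda-dz))$ with the following properties. It is the cylinder over the lift of $L$ for $s\le s_-$, it is the cylinder over the lift of $L'$ for $s\geq s_+$, and it is compact in between. Its primitive is constant on each of the two ends.

This relation is transitive. We use two known sources of such cobordisms.

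- A Legendrian isotopy gives one [Cha], [EHK].
- Consider an embedded isotropic arc meeting a Legendrian only at its endpoints, generically, with a compatible Lagrangian framing of its symplectic normal bundle. There is a cobordism from the Legendrian to its $0$-surgery along the arc, which lies arbitrarily near the union of the two [DR, §4].

Let $(L,J_L)$ be regular, let $L\prec L'$, and let $J'$ be an almost complex structure. Assume that the double points $a_1,\dots,a_m$ of $L'$ are non-resonant for $J'$ and have actions $\ell_1<\dots<\ell_m$.

Choose a function $G>0$ on $\mathbb R$ with exactly three critical points, all non-degenerate: minima $x_-$ and $x_+$, and a maximum $x_0$ between them. We require $G(x_-)<s_-<s_+<G(x_+)$. On $\mathbb C\times M$, with coordinate $x+iy$ on $\mathbb C$, put
$$\Theta=G(x)\lambda-y\,dx,\qquad\Omega=d\Theta .$$
Over $(x_-,x_0)$, the substitution $s=G(x)$, $z=-y/G'(x)$ identifies $\Theta$ with $s(\lambda-dz)+d(sz)$. Pull back $\Sigma$ by this substitution. Extend the result to the left by
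$$V_L=\{(x-iG'(x)f(p),\ \iota(p))\},$$
which has primitive $Gf$, and to the right by $V_{L'}$. This gives an exact Lagrangian immersion $V$. Its double points are

- $c^-$ over $x_-$, for each double point $c$ of $L$;
- $\hat a_i$ over $x_0$ and $a_i^+$ over $x_+$, for $1\le i\le m$.

Their actions are those in $M$ multiplied by the corresponding value of $G$.

We use the almost complex structure $\bar J=i\oplus J_x$. Here $J_x=J_L$ near and to the left of $x_-$, and $J_x=J'$ near and to the right of $x_0$. After stretching the $x$-axis, $G'$ is small. Then $\Omega$ tames $i\oplus J''$ for all $J''$ in a fixed contractible, $C^0$-bounded open set containing the path $J_x$.

We impose two more conditions on $G$. First, $G(x_0)$ is so close to $G(x_+)$ that $G(x_0)\ell_i<G(x_+)\ell_{i+1}$ for all $i$, and that $(G(x_0)-G(x_+))\ell_m$ is less than the action of every double point of $V$. Second, $G''(x_0)$ is generic. This makes the $\hat a_i$ non-resonant, because their additional angle is a non-constant analytic function of $G''(x_0)$.

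Finally, we define perturbations $V_{H,Q}$ of $V$. For small $H\in\mathcal P(L')$, let $(\iota_x,f_x)$ be a path from $L'$ to $L'_H$ that is stationary outside a compact subinterval of $(x_0,x_+)$. Insert its trace
$$y=G\,\lambda(\partial_x\iota_x)-\partial_x(Gf_x).$$
The right end is now $V_{L'_H}$, and there are no new double points. The parameter $Q$ is a small perturbation as in §2.2, supported near the upper preimages of the $\hat a_i$.

### 3.2. Disks on the cobordism.

Write a disk on $V_{H,Q}$ as $(v,u)$, where $v$ is its projection to $\mathbb C$. The map $v$ is holomorphic.

**Lemma 3.2.1.**

1. *If $v$ is not constant, no interior point is mapped to the lines $x=x_\pm$. For $V$ itself, the same holds for $x=x_0$.*
2. *If the positive corner lies over $x_\pm$, then $v$ is constant. The map $u$ is then a disk on $L$ or $L'_H$, with the same index, kernel and cokernel.*

*Proof.* Near the line $x=x_*$ in question, the cobordism projects into a double cone $|y|\le C|x-x_*|$. Take a narrow band on one side of the line, and let $R$ be the part of the band outside the cone. The components of $R$ are unbounded and miss the image of the boundary. So $v$ has degree zero over them and misses $R$. The line lies in the closure of $R$, and the open mapping theorem gives (1).

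At a minimum of $G$, the lower sheet has the larger slope. Near a positive corner, a non-constant $v$ covers a sector running counterclockwise from the lower sheet to the upper one. This sector contains a vertical direction, contradicting (1). So $v$ is constant.

The linearized operator then splits as $D_u$ plus a scalar operator with boundary slope $-G''(x_\pm)f$. This slope jumps up only at the positive corner, so the scalar operator is bijective by (2). ∎

In particular, disks stay in a compact set. By Lemmas 2.2.1 and 3.2.1, $V_{H,Q}$ is regular for generic small $(H,Q)$. If $(L',J')$ is regular, we can take $H=0$.

**Lemma 3.2.2.** *Let $(H,Q)$ be small. Exactly one disk with positive corner $\hat a_i$ has a negative corner $\hat a_j$ or $a_j^+$ with $j\ge i$. It is a regular rigid bigon with negative corner $a_i^+$.*

*Proof.* By (1) and the choice of $G$, such a disk has $a_i^+$ as its only negative corner, and it cannot break. It is therefore enough to treat $H=Q=0$.

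By Lemma 3.2.1, the disk lies over $[x_0,x_+]$, where $\bar J$ is a product. The map $u$ has area $\ell_i-\ell_i=0$, so it is constant. Hence $v$ parametrizes the planar bigon between the curves $y=-G'f(p_{a_i})$ and $y=-G'f(q_{a_i})$.

The linearized operator is triangular. Its diagonal terms are those of this bigon and of a constant strip at a transverse intersection. Both are onto, of index $1$ and $0$ respectively. ∎

When $V_{H,Q}$ is regular, it follows that
$$\partial\hat a_i=a_i^++R_i,\tag{3}$$
where $R_i$ involves only the $c^-$ and the $\hat a_j,a_j^+$ with $j<i$.

### 3.3. The transported marking.

Let $A=(L,J_L,b)$ be unobstructed. Define a marking $B$ of $V_{H,Q}$ recursively by
$$B(c^-)=b(c),\qquad B(\hat a_i)=0,\qquad B(a_i^+)=B(R_i),\tag{4}$$
and put $b'(a_i)=B(a_i^+)$.

**Proposition 3.3.1.** *If $(H,Q)$ is small and $V_{H,Q}$ is regular, then $A'=(L'_H,J',b')$ is unobstructed and isomorphic to $A$.*

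*Proof.* **Step 1. Unobstructedness.** The map $B\circ\partial$ vanishes on the $c^-$ by Lemma 3.2.1, and on the $\hat a_i$ by (3) and (4). Since $\partial^2\hat a_i=0$, we have $B(\partial a_i^+)=B(\partial R_i)$. This vanishes by the Leibniz rule and induction on $i$. Thus $B\circ\partial=0$, and $A'$ is unobstructed by Lemma 3.2.1.

**Step 2. Strips with a moving boundary.** Let $K$ be a small Hamiltonian push-off of $A$ or $A'$, in general position. Let $\xi:\mathbb R\to[x_-,x_+]$ be equal to $x_-$ or $x_+$ near each end. Consider holomorphic strips
$$(v,u):\mathbb R\times[0,1]\to\mathbb C\times M$$
whose upper boundary lies on $V_{H,Q}$, and which send $(s,0)$ to $\{x=\xi(s)\}\times K$. Extra negative corners are allowed on both sides, weighted by $B$ and by the marking of $K$.

The almost complex structure is tame and domain dependent. It equals $\bar J$ near the upper boundary and $i\oplus J_K$ near the lower one. Outside a compact subset of $\{x_-<x<x_+\}\times\operatorname{int}M$ it has the form $i\oplus J_{s,t,x}$, with $J_{s,t,x}$ independent of $x$ near $x_\pm$. Generic choices give transversality. Note that $v$ extends smoothly across the extra corners on the lower boundary.

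Suppose $\xi\equiv x_\pm$. As in Lemma 3.2.1, $v$ misses the regions $R$ on both sides of this line. So the lower boundary maps to the vertex of the cone, and $v$ is constant. The scalar part of the linearization is bijective by (2). These strips therefore define $CF(K,A)$ or $CF(K,A')$.

For general $\xi$, the proof of Lemma 3.2.1, applied to the two outer bands, gives $x_-\le\operatorname{Re}v\le x_+$. To bound $\operatorname{Im}v$, let $v_0$ be the bounded holomorphic function with real part $\xi$ on the lower boundary and imaginary part $0$ on the upper one. Where $|\operatorname{Im}v|$ is large, $\operatorname{Im}(v-v_0)$ is harmonic and satisfies the Neumann condition on the lower boundary. The maximum principle gives a uniform bound.

In Stokes' formula for the energy, the moving boundary contributes $-\int(G'(\xi)f_K+y)\,d\xi$, which is now bounded. So Gromov compactness applies. Disks splitting off along the upper boundary cancel because $B\circ\partial=0$. Those splitting off along the lower boundary lie in a fibre, and cancel because $K$ is unobstructed.

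**Step 3. The isomorphism.** Letting $\xi$ run from $x_-$ to $x_+$ gives a map
$$\Phi:HF(K,A)\to HF(K,A').$$
The reversed function gives its inverse, because the concatenation of the two is homotopic to a constant. Next, let a puncture separating $K'$ from $K$ travel along the lower boundary. The two ends of this family give $\Phi(e\circ g)=\Phi(e)\circ g$ for $g\in HF(K',K)$.

Take push-offs $K_1,K_2$ of $A$ and $K_3$ of $A'$, and an isomorphism $e:K_1\to A$. Put $\alpha=\Phi(e)\circ e^{-1}$. For $j=2,3$, every class in $HF(K_j,A)$ has the form $e\circ g$. Hence composition with $\alpha$ equals $\Phi$ on this group, and is bijective. The case $j=3$ gives a right inverse of $\alpha$. The case $j=2$ shows that it is also a left inverse. ∎

### 3.4. Cones.

The next statement is the counterpart, in our setting, of the surgery with handles of size zero in [BC2].

**Proposition 3.4.1.** *Every morphism $\alpha\in HF(A_0,A_1)$ has a cone in $\mathcal Fuk_i(M)$.*

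*Proof.* Add a large constant to the primitive of $L_1$, so that $L_1$ is the upper sheet at all its intersections with $L_0$. By §2.2 and Proposition 3.3.1, we may assume that $A_0$ and $A_1$ use the same $J$ and that $(L_0\sqcup L_1,J)$ is regular.

A disk whose positive corner is a double point of $L_0$ or $L_1$ stays on that immersion. A disk with positive corner in $L_0\cap L_1$ has exactly one negative corner there, so it is a Floer strip for the datum $(0,J)$. If $\alpha$ is represented by a cycle for this datum, then
$$C=(L_0\sqcup L_1,\ J,\ b_0+b_1+\alpha)$$
is unobstructed.

In the Yoneda module of $C$, the chords ending on $L_1$ form a submodule. This submodule and its quotient are Yoneda modules of $A_1$ and $A_0$, for suitable perturbation data. The connecting map on $HF(K,A_0)$ counts triangles with a corner in $\alpha$, so it is the product with $\alpha$. By the Yoneda lemma, $C$ is the cone of $\alpha$. ∎

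## 4. From marked to unmarked.

In §§4.1–4.3 we assume $n\ge2$ and fix $J$.

### 4.1. Placing the tear-drops.

**Proposition 4.1.1.** *For every immersion $L$ there is a connected $L_*\succ L$ whose double points $a_1,\dots,a_m$ are non-resonant and have distinct actions $\ell_i$. There are also disjoint embedded $J$-holomorphic closed disks $E_i\subset\operatorname{int}M$ such that:*

1. *the interior of $E_i$ contains an embedded tear-drop $D_i$ on $L_*$, with corner $a_i$, with $I(D_i)=0$, and with one-dimensional cokernel;*
2. *$E_i\setminus D_i$ has area greater than $\ell_i$, and $L_*$ meets $E_i\setminus\partial D_i$ in a countable set.*

*Proof.* **Step 1. Handles.** Attach handles to make $L$ connected and $\pi_1(L)\to\pi_1(M)$ onto. Attach one more along a short arc with both ends on one sheet. Since $n\geq2$, twisting its framing changes the Maslov index along it by any integer. So we may assume that some loop in $L$ bounds a disk in $M$ of Maslov index one. After a small Legendrian isotopy, $L$ is an immersion with $m$ double points of distinct actions.

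**Step 2. The model.** Fix non-resonant angles $\theta_1,\dots,\theta_n\in(0,\pi)$. Let $T\subset\mathbb C$ be a closed topological disk whose boundary is smooth except for a corner of angle $\theta_1$ at $0$. Along $\partial T$ choose a path of Lagrangian planes
$$\Lambda=\textstyle\bigoplus_{j=2}^n e^{i\vartheta_j}\mathbb R\subset\mathbb C^{n-1},$$
with corner angles $\theta_2,\dots,\theta_n$ and scalar indices $-1,0,\dots,0$. This is possible by (2). The corresponding operator $\bar\partial$ is injective and has one-dimensional cokernel.

Choose $m$ disjoint small embedded $J$-holomorphic disks $E_i$; these exist through any point [NW]. Fix holomorphic coordinates on them and unitary trivializations of their symplectic normal bundles. Shrink $L$ by the backward Liouville flow, which induces a Legendrian isotopy, until all its actions $\ell_i$ are very small. Let $D_i=\rho_iT\subset E_i$ have area $\ell_i$. Then the area condition in (2) holds.

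Consider the boundary condition $T\partial D_i\oplus\Lambda$ on $D_i$. The tangential part of the linearized operator is onto, of index $2$. The normal part, pulled back to $T$, is $\bar\partial+O(\rho_i)$, so it is injective with one-dimensional cokernel. To obtain (1), it remains to move $L$ so that it contains $\partial D_i$ with these tangent planes. We do so by Hamiltonian isotopies.

**Step 3. Corners.** At the corner of $D_i$, choose two Lagrangian germs that contain the two edges and have the prescribed tangent planes along them. Any two transverse pairs of Lagrangian germs are symplectomorphic. Since $M$ is connected, a Hamiltonian diffeomorphism takes the two sheets at each $a_i$ to these germs. We send the lower sheet to the germ containing the outgoing edge.

**Step 4. Arcs.** Choose a path $\gamma_i$ in $L$ from $q_{a_i}$ to $p_{a_i}$ that begins and ends along the edges. By Step 1, we can arrange that its image is homotopic to $\partial D_i$, relative to the ends. By adding multiples of the Maslov-one loop, we can also arrange that this homotopy carries $TL$ to a path homotopic to $T\partial D_i\oplus\Lambda$.

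The $\gamma_i$ can be taken embedded and disjoint. For $n\geq3$ this is general position. For $n=2$, push each crossing along one strand and off its endpoint.

Since $\dim M\ge4$, the homotopies can be taken to be an isotopy of disjoint embedded loops, stationary near the corners. At both ends of the isotopy, $\lambda$ has integral $\ell_i$ over the $i$-th loop. We can keep this integral constant throughout. To do so, insert in a stationary segment a thin helix
$$t\mapsto\chi(t)(r\cos Nt,\ r'\sin Nt)$$
in a normal symplectic plane, where $\chi$ is a bump function. This changes the integral by $rr'$ times a constant of order $N$. For large $N$, we can therefore choose small $r,r'$, depending on the isotopy parameter, that cancel its variation.

The contraction of $\omega$ with the velocity of the isotopy now has a primitive along each loop that vanishes near the corner. So the isotopy extends to a Hamiltonian isotopy of $M$ that is stationary near the corners.

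**Step 5. Tangent planes.** Now $L$ contains $\partial D_i$, and along it $TL=T\partial D_i\oplus\Lambda'$. The path $\Lambda'$ agrees with $\Lambda$ near the ends and has the same Maslov index. Hamiltonians that vanish to first order along the loop, with suitable Hessians in the normal directions, rotate $\Lambda'$ to $\Lambda$. This proves (1).

Finally, perturb $L$ by a small generic function that vanishes to infinite order along the $\gamma_i$. Away from these arcs, $L$ becomes transverse to the $E_i$. Since $n+2\le2n$, this gives (2). ∎

**Lemma 4.1.2.** *Let $u$ be a disk on $L_*$ of area at most $\ell_i$. Suppose that infinitely many of its boundary points lift to a compact subarc of the interior of $\gamma_i$. Then $u=D_i$.*

*Proof.* Near a point of $E_i$, choose coordinates $(w_1,w)\in\mathbb C\times\mathbb C^{n-1}$ in which $E_i=\{w=0\}$ and $J$ is standard along $E_i$. Then $|\bar\partial(w\circ u)|\le C|w\circ u|$. Since $L_*$ meets $E_i$ cleanly along $\gamma_i$, the boundary values of $w\circ u$ near $\gamma_i$ lie in a family of totally real subspaces. By the similarity principle ([FHS], with reflection at the boundary), the zeros of $w\circ u$ are isolated unless it vanishes identically.

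Let $Z$ be the set of interior points that have a neighbourhood mapped into $\operatorname{int}E_i$. By the hypothesis, $Z$ is non-empty. By the similarity principle, it is closed in $u^{-1}(\operatorname{int}E_i)$. So the holomorphic map $u|_Z$ has locally constant degree over $\operatorname{int}E_i\setminus L_*$.

The set $\operatorname{int}E_i\setminus(D_i\cup L_*)$ is connected and has area greater than $\ell_i$, so the degree over it is zero. Hence $u(Z)\subset D_i$. It follows that $Z$ is closed, so it is the whole interior of the domain. By the area bound, $u$ has degree one over $D_i$ and no negative corners. ∎

### 4.2. Walls.

Let $\eta_i$ span the cokernel at $D_i$. Its boundary values are normal to $\gamma_i$, and they are not identically zero by unique continuation.

By the implicit function theorem, there are smooth functions $w_1,\dots,w_m$ near $0\in\mathcal P(L_*)$ with the following property. The immersion $(L_*)_H$ has a tear-drop near $D_i$ exactly when $w_i(H)=0$. This tear-drop $D_i^H$ is then unique, its cokernel is spanned by some $\eta_i^H$, and $dw_i$ is a non-zero multiple of $F_{\eta_i^H}$.

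The arcs $\gamma_i$ are disjoint, so the $dw_i$ are linearly independent. The *walls* $\{w_i=0\}$ therefore meet transversely, in a submanifold $\mathcal W$.

**Lemma 4.2.1.** *For generic small $H\in\mathcal W$, every disk on $(L_*)_H$ other than $D_1^H,\dots,D_m^H$ is regular.*

*Proof.* By the Sard–Smale theorem, it is enough to prove the following for all small $H\in\mathcal W$. If $u$ is any other disk and $\eta\ne0$ is in its cokernel, then $F_\eta$ does not vanish on $T_H\mathcal W$.

Suppose instead that $F_\eta=\sum_j c_jF_{\eta_j^H}$, and let $a_k$ be the positive corner of $u$. Lemma 2.2.1 gives a function supported near $p_{a_k}$ on which $F_\eta$ is non-zero. The terms with $j\ne k$ vanish on this function, so $c_k\neq0$.

Fix a compact subarc $\gamma'$ of the interior of $\gamma_k$ on which $\eta_k\ne0$. For small $H$, the form $\eta_k^H$ is transverse to $\partial D_k^H$ along a subarc close to $\gamma'$. This subarc lies in the support of $F_{\eta_k^H}$, hence in the support of $F_\eta$, and hence in the boundary of $u$.

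Suppose this happens for a sequence $H_\nu\to0$ and disks $u_\nu$, with $k$ fixed. A subsequence converges to a tree of disks on $L_*$, of total area at most $\ell_k$, whose boundary contains $\gamma'$. By Lemma 4.1.2, one of its vertices is $D_k$. By area, it is the only vertex. Then $u_\nu=D_k^{H_\nu}$ for large $\nu$, a contradiction. ∎

### 4.3. Proof of Theorem 1.

Let $A=(L,J_L,b)$ be unobstructed. Take $L_*\succ L$ from Proposition 4.1.1 and replace it by a perturbation as in Lemma 4.2.1. Keep the notation $D_i$, $w_i$, and order the double points by increasing action. Construct $V_{H,Q}$ with $L'=L_*$ and $J'=J$.

Choose a small $Q_*$ such that all disks on $V_{0,Q_*}$ with positive corner some $\hat a_i$ are regular. By Lemma 3.2.1, every disk on $V_{0,Q_*}$ then has $I\ge1$, except for the $D_i$ in the fibre over $x_+$.

The $D_i$ have $I=0$ and no negative corners. So a tree of disks with total index $I\le0$ consists of a single $D_i$. By compactness, there is a neighbourhood $\mathcal N$ of $(0,Q_*)$ in which the only disks with $I\le0$ are the $D_i^H$, and these occur only on the walls. We take $\mathcal N$ convex in a chart that has $w_1,\dots,w_m$ among its coordinates. The walls cut $\mathcal N$ into $2^m$ connected chambers, indexed by the signs $\sigma_i$ of the $w_i$.

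For regular $(H,Q)\in\mathcal N$, let $N_i\in\mathbb Z/2$ be the number of rigid disks with positive corner $\hat a_i$ and all negative corners among the $c^-$, weighted by $b$. Tear-drops are included, with weight one.

**Claim.** *The number $N_i$ depends only on $\sigma_1,\dots,\sigma_i$, and it changes when $\sigma_i$ alone is changed.*

Join two regular points by a path in $\mathcal N$ that either crosses no wall or crosses only $\{w_k=0\}$, once and transversely. Perturb the $Q$-component of the path so that the parametrized moduli spaces defining the $N_i$ are one-manifolds.

A non-compact end of such a manifold converges to a tree with total index $I=1$ and at least two vertices. Its root has positive corner $\hat a_i$, so the root has $I\geq1$. Hence all other vertices have $I=0$. This is possible only at the wall, where these vertices are copies of $D_k^H$ attached at corners $a_k^+$ of the root.

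By Lemma 3.2.2, no such root exists if $i<k$. If $i=k$, the root is the unique bigon, and the tree consists of this bigon and one copy of $D_k^H$. The tear-drop is regular in the parametrized sense because the path crosses the wall transversely. So this tree is exactly one end of the moduli space, and it has weight one. Thus crossing the $k$-th wall preserves $N_i$ for $i<k$ and changes $N_k$. This proves the Claim.

Choose $\sigma_1,\dots,\sigma_m$ successively so that every $N_i$ vanishes, and take a regular $(H,Q)$ in that chamber. Let $B$ be the marking (4), and suppose that $B(a_j^+)=0$ for $j<i$. Then the only words of $R_i$ that contribute to $B(R_i)$ are the words in the $c^-$. Therefore
$$b'(a_i)=B(R_i)=N_i=0 .$$
By induction, $b'$ is the empty marking. By Proposition 3.3.1, the connected unmarked immersion $((L_*)_H,J)$ is unobstructed and isomorphic to $A$. This proves (1).

By (1), the connected unmarked $J$-unobstructed immersions form a full subcategory equivalent to the homology category of $\mathcal Fuk_i(M)$. That category is triangulated by Proposition 3.4.1, with the identity as shift [Se, §3]. Since $\mathcal Fuk(M)$ is a full $A_\infty$-subcategory, its objects generate a copy of $D\mathcal Fuk(M)$. This proves (2). ∎

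### 4.4. Proof of Theorem 2.

Let $Z$ be the zero section of $M=D^*S^1$. The algebra $CF(Z,Z)$ is quasi-isomorphic to $H^*(S^1)=\mathbb Z/2[t]/t^2$; higher products vanish for degree reasons. Let $N$ be the nilpotent Jordan block of size three, and let $X$ be the twisted complex $(Z^{\oplus3},N\otimes t)$. Then
$$\operatorname{End}(X)=\ker(\operatorname{ad}N)\oplus\operatorname{coker}(\operatorname{ad}N)\,t .$$
This ring has dimension six. It is local, because $\ker(\operatorname{ad}N)=\mathbb Z/2[N]$ and the second summand is a nilpotent ideal.

An unmarked unobstructed immersion is the direct sum of its components. If it is isomorphic to $X$, then so is one of its components, say $L$.

Let $\pi:M_k\to M$ be the $k$-fold cover. If $L$ has a closed lift $\tilde L$, then $\tilde L$ is unobstructed. Lifting strips gives $HF(K,L)=HF(\pi^{-1}K,\tilde L)$ for unmarked $K$. If $L$ is contractible, then $\tilde L$ is displaceable for large $k$, and $L$ is the zero object. So $L$ has winding number $\pm k$ for some $k\ge1$.

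We claim that the lift of $L$ to the universal cover, a properly immersed line, is embedded. Otherwise, choose an embedded sub-loop enclosing the least area. Suppose its corner is reflex. Then the line continues into the enclosed disk, and it must meet the part already traced from the start of the loop before leaving the disk. This creates an embedded loop enclosing less area, which is impossible.

So the corner is convex, and the loop bounds a rigid tear-drop. Any tear-drop with this corner has boundary homotopic in the line to the same loop. By the argument principle, it is the same tear-drop. The count is therefore one, contradicting unobstructedness.

Hence $\tilde L\subset M_k$ and its $k$ translates are embedded exact essential circles. They are all Hamiltonian isotopic to $\tilde Z=\pi^{-1}Z$. Thus $\dim HF(L,L)=2k$, and $k=3$.

Take inverse isomorphisms $\tilde Z\to\tilde L\to\tilde Z$ and regard them as morphisms $Z\to L\to Z$. Lifting triangles shows that their product is the image of the unit under the projection $CF(\tilde Z,\tilde Z)\to CF(Z,Z)$. This image is $3\cdot1=1$. So $Z$ is a retract of $X$. Since $\dim\operatorname{End}(Z)=2$, we obtain a non-trivial idempotent in the local ring $\operatorname{End}(X)$, a contradiction. ∎

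## 5. Some further remarks.

### 5.1. Related results.

**Marked representatives.** Markings are bounding cochains in the sense of [AJ], or equivalently augmentations of the Chekanov–Eliashberg algebra [CDGG], [JKL1]. Jeong, Karabas and Lee [JKL2] have recently represented the proper modules over the wrapped categories of a large class of plumbings by immersed Lagrangians. Their representatives carry bounding cochains. The relation between bounding cochains and surgery is studied in [PW], [CDGG] and [Hi], where the surgered Lagrangian again carries a cochain in general.

**Sources of the methods.** The substitution $a\mapsto a+b(a)$, which removes an augmentation algebraically, is Chekanov's [Che]. Section 4 can be read as a geometric realization of it. Handle slides, perturbation near the positive corner, and the use of a function with two minima and a maximum are due to Ekholm, Etnyre and Sullivan [EES1], [EES2]. Bottlenecks, and the isomorphisms induced by cobordisms, come from [BC1] and [BC2]. Section 3 adapts those arguments to cobordisms that bound tear-drops. The new ingredients are the simultaneous placement of tear-drops and the choice of chamber.

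**Surfaces.** It is known that objects on surfaces are described by curves with local systems [HKK]. The relation between tear-drops and embedded lifts appears in [Ab]. Theorem 2 adds that allowing tear-drops to cancel in pairs does not make the local systems unnecessary. Unobstructed cobordism groups of closed surfaces of genus at least two are computed in [RF].

### 5.2. Some further questions

**Cobordisms.** The cobordism in §4.3 is marked only at its initial end. Is there a relative version of Theorem 1 that removes the markings from three-ended cobordisms, and does the resulting class have surgery models?

**Absence of tear-drops.** In dimension at least four, which objects are represented by immersions that bound no tear-drops at all? Our method creates holomorphic disks and has no means of removing them.
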